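\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{untheorem}{Theorem}
\newtheorem*{cor}{Corollary}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\III{\mathcal{I}}
\def\MMM{\mathcal{M}}
\def\NNN{\mathcal{N}}
\def\SSS{\mathcal{S}}
\def\WWW{\mathcal{W}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Kronecker--Weyl theorem on polycube manifolds]
{The Kronecker--Weyl theorem on polycube manifolds\\
and the dimension of the exceptional directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A line on the unit torus is uniformly distributed as soon as the coordinates of its direction are rationally independent.
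Beck, Chen and Yang have asked whether this remains true on a translation $3$-manifold built from finitely many unit cubes.
We prove that on every such manifold, in every dimension, all half-infinite geodesics are uniformly distributed unless the direction lies in a set of Hausdorff codimension at least~$c$, where $c>0$ is an absolute constant.
In particular, the badly approximable directions that are good for all polycube manifolds at once form a set of full dimension.

The result holds for every finite cover of a torus branched along a polyhedral set.
In that generality it is a higher-dimensional counterpart of Masur's theorem on non-ergodic directions, and it is best possible apart from the value of~$c$.
The proof uses Riesz capacity and an argument on arrangements of lines, and needs no Teichm\"uller theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The behavior of a straight line on the torus $\T^d=\R^d/\mathbb{Z}^d$ is decided by the arithmetic of its direction.
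A vector $v\in\R^d$ is a \textit{Kronecker direction} if its coordinates are linearly independent over~$\mathbb{Q}$.

\begin{untheorem}[Kronecker--Weyl]
A half-infinite geodesic on $\T^d$ is uniformly distributed if and only if it has a Kronecker direction.
\end{untheorem}

A \textit{polycube translation $d$-manifold} is a connected space obtained from finitely many unit cubes in $\R^d$ by gluing their $(d-1)$-dimensional faces in pairs by translations.
It is flat away from the faces of dimension $d-2$.
Some of these may be singular, and parallel geodesics that pass a singular face on opposite sides are separated.
A \textit{half-infinite geodesic} is a straight ray that meets no singular point.
It is \textit{uniformly distributed} if the time averages of every continuous function along it converge to the volume average.

For $d=2$ these spaces are the polysquare surfaces, and the classical theory extends to them in full.
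Every irrational slope gives uniform distribution, by work of Gutkin~\cite{Gu} and Veech~\cite{Ve}.
Every badly approximable slope gives density at the optimal rate, by the extension of Khinchin's theorem due to Beck and Chen~\cite{BC1}.

For $d=3$, Beck, Chen and Yang~\cite{BCY1} ask whether every Kronecker direction gives uniform distribution.
They prove this for the product of a circle with a polysquare surface satisfying a combinatorial condition, and for some further special manifolds.
They also prove that every Kronecker direction gives density~\cite{BCY2}, and they treat almost every direction in rational right prisms~\cite{BCY3}.
An earlier construction of explicit good directions for general polycube $3$-manifolds was withdrawn~\cite{BC2}.

Our main result places no restriction on the manifold or on its dimension.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ with the following property.
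Let $d\ge2$, and let $\MMM$ be a polycube translation $d$-manifold.
Then the set of directions $v\in S^{d-1}$ in which some half-infinite geodesic on $\MMM$ is not uniformly distributed has Hausdorff dimension at most $d-1-c$.
\end{thm}

A vector $\alpha\in\R^{d-1}$ is \textit{badly approximable} if $q^{1/(d-1)}\dist(q\alpha,\mathbb{Z}^{d-1})$ is bounded away from zero for integers $q\ge1$.
These vectors form a null set, so a statement about almost every direction says nothing about them.
Theorem~\ref{thm1} does reach them.

\begin{cor}
For every $d\ge2$, there is a set of badly approximable vectors $\alpha\in\R^{d-1}$, of Hausdorff dimension $d-1$, such that every half-infinite geodesic with direction $(\alpha,1)$ is uniformly distributed on every polycube translation $d$-manifold.
\end{cor}

The proof applies to a larger class of spaces.
Let $\Sigma\subset\T^d$ be the image of finitely many compact convex polytopes of dimension $d-2$, called \textit{faces}.
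A \textit{polyhedral cover} is a connected finite covering of $\T^d\setminus\Sigma$, to which we add those points over $\Sigma$ near which the covering map extends to a local isometry.
Polycube manifolds are examples, and so are the manifolds with polygonal gates and barriers in~\cite{BCY2}.

\begin{thm}\label{thm2}
The conclusion of Theorem~\ref{thm1} holds for every polyhedral cover of~$\T^d$.
\end{thm}

The model for this statement is the following strengthening of the theorem of Kerckhoff, Masur and Smillie~\cite{KMS}.
It contains the case $d=2$ of Theorem~\ref{thm2}.

\begin{untheorem}[Masur~\cite{Mas}]
On a compact translation surface, the directions in which the flow is not uniquely ergodic form a set of Hausdorff dimension at most~$1/2$.
\end{untheorem}

Cheung~\cite{Ch} has shown that the value $1/2$ is attained by certain double covers of $\T^2$ branched at two points.
Their products with $\T^{d-2}$ show that Theorem~\ref{thm2} is false for $c>1/2$, in every dimension.

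We call $v$ \textit{admissible} if it is a Kronecker direction, is parallel to no face, and no hyperplane parallel to $v$ contains two different $(d-2)$-planes spanned by lifts of faces to~$\R^d$.
The other directions lie in countably many hyperplanes.
We first prove a statement about a single line of directions.

\begin{thm}\label{thm3}
There is an absolute constant $c>0$ with the following property.
Let $\MMM$ be a polyhedral cover, and let $e,v_0\in\R^d$ span a plane transversal to every face.
Then the set of $\theta\in\R$ such that $v_\theta=v_0+\theta e$ is admissible, and the flow on $\MMM$ in direction $v_\theta$ is not ergodic, has Hausdorff dimension at most $1-c$.
\end{thm}

On a surface, a tube of length $T$ and width $1/T$ passes a bounded number of singularities and has area~$1$.
This is what makes continued fractions and renormalization effective.
In dimension $3$, a tube of length $T$ and radius $1/T$ has volume only about $1/T$, and no description of bounded complexity is available.

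Our plan is as follows.
If ergodicity fails, then some branched cover of $\T^d$ has a measurable section invariant under the flow.
We cut this cover by planes parallel to $e$ and~$v_0$, and rescale them as successive digits of $\theta$ are revealed.
At each stage we record the radius $R$ up to which the sheet through a typical point extends, once a set of small capacity has been removed.
If the next digit is nearly uniformly distributed, then the sheets found for its different values can be glued into a larger sheet at the previous stage.
So $\log R$ decreases on average.
This cannot continue forever, because the branch points have finite density.

We add three comments.

First, we do not settle the question in~\cite{BCY1}.
For polycube manifolds there may be no exceptional Kronecker direction at all.
We obtain no rate of convergence, and we do not compute~$c$.

Second, Theorem~\ref{thm1} applies to billiards in any room made of unit cubes; see Section~\ref{sec8}.

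Third, several ingredients have well-known origins.
Functions with a drift under rescaling in a random direction are used on moduli space by Eskin and Masur~\cite{EM}.
The averaging of Riesz energy over directions is due to Kaufman~\cite{Ka}, and our quadratic estimate for tubes is in the spirit of C\'ordoba~\cite{Co}.
The passage from dimension to digits is a simple case of the entropy averages of Hochman and Shmerkin~\cite{HS}.

\section{Some prerequisites}\label{sec2}

We write $\pi$ for the projection of a polyhedral cover to~$\T^d$, and $\Phi^v_t$ for its flow with velocity~$v$, which is defined almost everywhere.
A geodesic segment is \textit{free} if its projection avoids~$\Sigma$.

For polycube $3$-manifolds, our first lemma is due to Beck, Chen and Yang~\cite{BCY2}, and the proof follows their idea.

\begin{lem}\label{lem21}
Let $v$ be admissible, and let $U$ be a non-empty open subset of a polyhedral cover.
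Then there exists $T$ such that every free segment with velocity $v$ and duration $T$ meets~$U$.
\end{lem}

\begin{proof}
Let the cover have degree~$s$.
Let $V$ be the open set of points joined to $U$ by a free segment parallel to~$v$, and let $k\ge1$ be the largest number of points of $V$ in a fiber.
There are a ball $B\subset\T^d\setminus\Sigma$ and a number $T_1$ such that $V\cap\pi^{-1}(B)$ consists of $k$ lifts of~$B$, all of whose points are joined to $U$ by free segments of duration at most~$T_1$.
Every line on $\T^d$ with velocity $v$ enters $B$ within some fixed time~$T_2$.
It suffices to show that $k=s$, since we can then take $T=2T_1+T_2$.

Membership of $V$ is constant along free segments parallel to~$v$.
So $V$ is a union of $k$ local sheets near every point outside $W=\Sigma-[0,T_2]v$, which is a finite union of polytopes of dimension $d-1$.
Suppose that $k<s$.
Removing a polyhedral set of dimension $d-2$ leaves the cover connected, so this union of sheets changes across some relatively open piece of one of the polytopes.
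The same change is seen at every point joined to this piece by a segment parallel to $v$ and avoiding~$\Sigma$.
All such points therefore lie in~$W$.

The hyperplane through the piece contains the plane of the face that sweeps it out, and no other such plane.
Hence the backward half-line from almost every point of the piece avoids~$\Sigma$.
This half-line is dense in $\T^d$ and lies in~$W$, a contradiction.
\end{proof}

A polyhedral cover is \textit{ramified} if a small loop around some face, at a point where $\Sigma$ is locally a $(d-2)$-plane, has a lift that is not closed.
Such loops normally generate the kernel of $\pi_1(\T^d\setminus\Sigma)\to\pi_1(\T^d)$, so an unramified cover is a torus.
A \textit{section} is a measurable right inverse of~$\pi$, defined almost everywhere.

\begin{lem}\label{lem22}
Let $\MMM$ be a polyhedral cover, and let $v$ be a Kronecker direction.

\textup{(i)} If $\Phi^v$ is ergodic, then every half-infinite geodesic with direction $v$ is uniformly distributed.

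\textup{(ii)} Otherwise there are a ramified polyhedral cover~$\NNN$, from a finite list depending only on~$\MMM$, and a section $F$ of $\NNN$ which is invariant, in the sense that $F(y+tv)=\Phi^v_tF(y)$ for every $t$ and almost every~$y$.
\end{lem}

\begin{proof}
Part (i) is Furstenberg's observation~\cite{Fu}.
Any weak limit of the time averages projects to Lebesgue measure, and so is absolutely continuous.
Since $\Phi^v_t$ is continuous almost everywhere, the limit is invariant, and so equals the normalized volume.

For (ii), let $\MMM$ have degree~$s$.
A non-trivial invariant set meets almost every fiber in the same number $k$ of points, where $0<k<s$.
It therefore defines an invariant section of the covering whose points are the $k$-element subsets of the fibers.
By ergodicity on~$\T^d$, the section lies in one component~$\NNN$.
This component has degree at least~$2$, as $\MMM$ is connected.
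So the flow on $\NNN$ is not ergodic, and $\NNN$ is not a torus.
\end{proof}

Our second tool is Riesz capacity in the plane.
Let $0<\kappa\le1/4$ and $\omega=2^{-1/(2\kappa)}$.
The \textit{potential} of a measure $\nu$ is
\[
U^\nu(z)=\int|z-w|^{-\kappa}\,d\nu(w),
\]
and its \textit{energy} is $\int U^\nu\,d\nu$.
The \textit{capacity} $\capa Z$ of a compact set $Z$ is the reciprocal of the least energy of a probability measure on~$Z$.
Clearly $\capa(gZ)\le\Vert g\Vert^\kappa\capa Z$ for every invertible linear map~$g$.

We use three standard facts \cite[Chapters I and II]{La}.
Energy is a positive definite quadratic form on differences of measures of finite energy.
Capacity is continuous along decreasing sequences of compact sets.
Every compact set $Z$ carries an \textit{equilibrium measure} of mass $\capa Z$, whose potential is at most $1$ everywhere, and equals $1$ on $Z$ outside a set of capacity zero, and hence of area zero.

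\begin{lem}\label{lem23}
Let $Z\subset\R^2$ be compact.

\textup{(i)} If $\capa Z\le r^\kappa/4$, then every orthogonal projection of $Z$ has length at most~$\omega r$.

\textup{(ii)} If $U^\nu\ge a>0$ on~$Z$, then $\capa Z\le\nu(\R^2)/a$.

\textup{(iii)} If $\capa Z<b$, then there is a measure $\nu$ with smooth compactly supported density, and with mass and energy less than~$b$, such that $U^\nu\le1$ everywhere and $U^\nu=1$ on~$Z$.

\textup{(iv)} Let $\mu$ have mass at most $1/100$.
Suppose that for every $z\in Z$ there is $\rho(z)>0$ with $\rho(z)^\kappa U^\mu(z)\ge99/100$.
Then $Z$ is covered by finitely many discs $B(z_k,t_k\rho(z_k))$, with $z_k\in Z$, such that
\[
\sum_kt_k^{2\kappa}\le\frac12,
\quad\mbox{and hence}\quad
\sum_kt_k\le\omega.
\]
\end{lem}

\begin{proof}
(i) If a projection has length $\ell>0$, then normalized length on it lifts to a measure on $Z$ of energy at most $(\ell/2)^{-\kappa}/(1-\kappa)\le2\ell^{-\kappa}$.
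Thus $\ell^\kappa\le r^\kappa/2$.

(ii) Integrate $U^\nu$ against the equilibrium measure of~$Z$.

(iii) Mollify the equilibrium measure of a small closed neighborhood of~$Z$.

(iv) Each $z\in Z$ admits $t>0$ with $\mu(B(z,t\rho(z)))>16t^{2\kappa}$, since otherwise
\[
\rho(z)^\kappa U^\mu(z)\le\int_0^\infty\min\left\{\frac1{100},\frac{16}{u^2}\right\}du=\frac45.
\]
By compactness and Vitali's lemma, there are finitely many disjoint such discs whose triples cover~$Z$.
\end{proof}

Finally, we quote two results on Hausdorff dimension; see \cite[Chapters 8 and~10]{Mat}.

\begin{untheorem}[Frostman]
A Borel set $E\subset\R$ with $\dim E>t$ carries a probability measure $\lambda$ such that $\lambda(I)=O(|I|^t)$ for all intervals~$I$.
\end{untheorem}

\begin{untheorem}[Marstrand--Mattila]
Let $n\ge2$ and $0<t<1$, and let $E\subset\R^n$ be a Borel set with $\dim E>n-1+t$.
Then for almost every direction, a set of positive measure of the lines in that direction meet $E$ in a set of dimension greater than~$t$.
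\end{untheorem}

\section{Proof of Theorem~\ref{thm3}}\label{sec3}

Let $\gamma$ be a large integer, and let $K$ be an integer that is large in terms of~$\gamma$.
Both will be absolute constants.
Put
\[
L=2^K,\quad
\kappa=\frac{\gamma}{K},\quad
\omega=2^{-1/(2\kappa)},\quad
\eta=L^{-200},\quad
\eps=10^{-4}.
\]
Thus $L^\kappa=2^\gamma$, while $\omega\ge1/L$ is exponentially small in~$K$.
The constants implied by $\ll$ and $O$ do not depend on $\gamma$, $K$ or the cover, unless we say otherwise.

We may assume that $0\le\theta<1$.
By Lemma~\ref{lem22}, it suffices to fix a ramified cover~$\NNN$, and to consider those $\theta$ for which $v_\theta$ is admissible and $\NNN$ has a section invariant in direction~$v_\theta$.

Given a section $F$ of $\NNN$ and a number $w_0>0$, we call $y\in\T^d$ \textit{$\theta$-regular} if, for all $0<w\le w_0$ and $T>0$, the equality
\begin{equation}\label{eq3.1}
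\Phi^{v_\theta}_\tau\Phi^e_\xi F(y)=F(y+\xi e+\tau v_\theta)
\end{equation}
holds for all $(\xi,\tau)\in[-w,w]\times[-T,T]$ outside a subset of proportion at most~$\eta$.

\begin{lem}\label{lem31}
There is a countable family of pairs $(F,w_0)$, with $F$ Borel, with the following property.
If $\NNN$ has a section invariant in direction~$v_\theta$, then for one of these pairs the points that are not $\theta$-regular have measure at most~$\eta$.
\end{lem}

We fix one such pair.
Let $E$ be the Borel set of $\theta\in[0,1)$ such that $v_\theta$ is admissible and the points that are not $\theta$-regular have measure at most~$\eta$.
We have to show that $\dim E\le1-c$.

Divide $[0,1)$ into $L^{2n}$ equal intervals, said to be of \textit{level}~$n$.
For each such interval $I$ that meets~$E$, choose $\theta_I\in I\cap E$.
The \textit{children} of $I$ are its subintervals of level $n+1$ that meet~$E$.
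On the plane $(\xi,\tau)\mapsto y+\xi e+\tau v_0$ through a point $y\in\T^d$, we introduce the \textit{$I$-coordinates}
\[
(L^n(\xi-\theta_I\tau),L^{-n}\tau).
\]
Here horizontal lines are parallel to~$e$, and vertical lines are parallel to~$v_{\theta_I}$.
The coordinates of a child $J$ are obtained from those of $I$ by the map
\begin{equation}\label{eq3.2}
g_\vt(\xi,\tau)=(L(\xi-\vt\tau),L^{-1}\tau),
\end{equation}
where $\vt=\vt_J=L^{2n}(\theta_J-\theta_I)\in(-1,1)$.
This map preserves area and the horizontal axis, and $\Vert g_\vt^{\pm1}\Vert\le2L$.

A \textit{sheet} over an open subset of the plane is a continuous lift of it to~$\NNN$.
Two sheets that agree at one point of a connected set on which both are defined agree on all of it.

Working in $I$-coordinates, let $C_I(y,t)$ be the infimum of $\capa Z$ over all compact sets $Z$ that miss the horizontal axis and for which there is a sheet over $B(0,t)\setminus Z$ with value $F(y)$ at the origin.
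It suffices to use finite unions of rational squares, so this is a measurable function of~$y$.
We define
\[
R_I(y)=\sup\left\{R>0:C_I(y,t)\le\frac{\eps t^{1+\kappa}}{2R}\mbox{ for all }0<t\le R\right\}.
\]
Let $I_n(\theta)$ denote the interval of level $n$ containing~$\theta$.

\begin{lem}\label{lem32}
\textup{(i)} If $J$ is a child of~$I$, then $R_J\le L^{3/2}R_I$.

\textup{(ii)} The set where $R_I<r$ has measure at most $C r^2$, where $C$ depends only on $\Sigma$, $e$ and~$v_0$.

\textup{(iii)} For every $\theta\in E$, we have $L^{-n}R_{I_n(\theta)}(y)\to0$ uniformly in~$y$.
Moreover, every $R_I(y)$ is finite.
\end{lem}

For a child $J$ of~$I$, put
\[
Y_J=\max\{0,1+\log_2(R_J/R_I)\},
\]
so that $0\le Y_J\le2K$.
The main step is to show that $R$ is usually at least halved in passing to a child.

\begin{lem}\label{lem33}
For suitable absolute constants $\gamma$ and~$K$, and every interval $I$ of level $n$ that meets~$E$, we have
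\[
L^{-2}\sum_J\int_{\{R_J\le w_0L^{n-2}\}}Y_J(y)\,dy\le\frac14,
\]
where the sum is over the children of~$I$.
\end{lem}

We postpone the proofs of these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $c=1/(256K^3)$, and suppose that $\dim E>1-c$.
Let $\lambda$ be a Frostman measure on $E$ with exponent $1-c$.
Choose $\theta$ according to~$\lambda$, choose $y\in\T^d$ independently and uniformly, and write $I_n=I_n(\theta)$.
For $\lambda(I)>0$, put
\[
\delta_I=\sum_J\left|\frac{\lambda(J)}{\lambda(I)}-L^{-2}\right|,
\]
where $J$ runs over all $L^2$ subintervals of $I$ of the next level.

The entropy of $I_N$ is at least $2KN(1-c)-o(N)$ bits.
By the chain rule, the conditional entropy of $I_{n+1}$ given $I_n$ falls short of its maximum $2K$ by at most $2Kc+o(1)$, on average over $n<N$.
Pinsker's inequality and concavity of the square root give
\[
\frac1N\sum_{n<N}\EE\,\delta_{I_n}\le2\sqrt{Kc}+o(1)=\frac1{8K}+o(1).
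\]
By Lemma~\ref{lem32}(iii), the probability that $R_{I_{n+1}}>w_0L^{n-2}$ tends to zero.
So Lemma~\ref{lem33} gives $\EE\,Y_{I_{n+1}}\le1/4+2K\,\EE\,\delta_{I_n}+o(1)$, and hence
\begin{equation}\label{eq3.3}
\frac1N\sum_{n<N}\EE\,Y_{I_{n+1}}\le\frac12+o(1).
\end{equation}
On the other hand,
\[
\sum_{n<N}Y_{I_{n+1}}\ge N+\log_2R_{I_N}-\log_2R_{I_0}.
\]
By Lemma~\ref{lem32}(ii) and the finiteness of~$R_{I_0}$, the right hand side exceeds $9N/10$ with probability tending to~$1$.
Since the left hand side is non-negative, this contradicts \eqref{eq3.3}.
\end{proof}

\section{Proof of Lemmas \ref{lem31} and \ref{lem32}}\label{sec4}

\begin{proof}[Proof of Lemma~\ref{lem31}]
Consider the sections that are continuous on each of finitely many disjoint open dyadic cubes in $\T^d\setminus\Sigma$, of total measure greater than $1-\eta/4$, and that equal a fixed Borel section elsewhere.
They form a countable family which is dense for convergence in measure.
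For each such~$F$, choose $w_0$ so small that, outside a set of $y$ of measure~$\eta/2$, we have $\Phi^e_\xi F(y)=F(y+\xi e)$ for all $|\xi|\le w_0$.

Let $F_\theta$ be an invariant section, and let $D=\{F\ne F_\theta\}$.
For $y$ as above, and up to null sets, \eqref{eq3.1} can fail only if $y+\xi e\in D$ or $y+\xi e+\tau v_\theta\in D$.
So the proportion of failures is at most
\[
(M_e1_D+M_eM_{v_\theta}1_D)(y),
\]
where $M_v$ is the maximal operator of the flow on $\T^d$ with velocity~$v$.
By the maximal ergodic theorem, this function has $L^2$ norm $O(|D|^{1/2})$.
It remains to choose $F$ with $|D|$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem32}]
(i) By \eqref{eq3.2}, we have $C_I(y,t)\le(2L)^\kappa C_J(y,2Lt)$.
This gives $R_J\le(2L)^{1+2\kappa}R_I$.
The same holds with $I$ and $J$ interchanged.

(ii) If $B(0,r)$ misses~$\Sigma$, then $R_I\ge r$.
By transversality, the mean number of points of $\Sigma$ in a plane region is a constant multiple of its area.

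(iii) Fix $w>0$, and measure distances in the plane by the coordinates $(\xi,\tau)\mapsto\xi e+\tau v_\theta$.
Since $\NNN$ is ramified, there are $0<a<w/6$ and a non-empty open set $U\subset\NNN$ with the following property.
In the plane through any $q\in U$, there is a point of $\Sigma$ within distance $a$ of $\pi(q)$, the punctured disc of radius $3a$ about this point misses~$\Sigma$, and the component over this punctured disc that contains $q$ has degree at least~$2$.
Let $T$ be given by Lemma~\ref{lem21} for $U$ and~$v_\theta$.

Suppose that $R_{I_n(\theta)}(y)>10wL^n$.
Then there is a sheet over the rectangle $|\xi|<w$, $|\tau|<wL^{2n}$ with a compact set $Z$ removed, where $Z$ has capacity less than $1/100$ once the rectangle is rescaled to $(-1,1)^2$.
In these rescaled coordinates, cover $Z$ by discs using Lemma~\ref{lem23}(iii) and~(iv), with $\rho=1$.
At most $L^{6\kappa n}$ of the discs have radius at least~$L^{-3n}$, and their radii sum to at most~$\omega$.
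So for large $n$ the rectangle contains a horizontal band of duration $T+6a$ that meets none of them.
The other discs have radii summing to at most $L^{-3n(1-2\kappa)}$, so their diameters in the coordinates $(\xi,\tau)$ have sum tending to zero.

Choose a line $\xi=\xi_0$, with $|\xi_0|<w/4$, that misses $Z$ and~$\Sigma$.
Along it the sheet is a free geodesic, which visits $U$ at a time at least $3a$ away from the edges of the band.
Consider the circles with radii between $a$ and $2a$ about the corresponding point of~$\Sigma$.
Each of them crosses the line, and its lift from the crossing point is not closed.
So each of them meets~$Z$.
The discs that meet the band therefore have diameters summing to at least~$a$, which is impossible for large~$n$.

This proves the limit.
Finiteness follows from it and from the last sentence of the proof of~(i).
\end{proof}

\section{Proof of Lemma~\ref{lem33}}\label{sec5}

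We first replace $R$ by a comparable quantity which is constant on squares.

Let $r_I$ be the largest power of $2$ not exceeding $w_0L^n/10$, and put $r_J=r_I/L$ for each child~$J$.
Let $H$ denote either $I$ or one of its children.
An \textit{$H$-square} is a dyadic square in $H$-coordinates with side at most~$r_H$.
Lengths, capacities and potentials attached to it are taken in $H$-coordinates, and regularity refers to~$\theta_H$.
If $Q$ has side~$r$, then $Q^*$ denotes the concentric open square of side~$5r$.

For fixed~$y$, we regard $F$ and $R_H$ as functions of a point $z$ of the plane through~$y$.
Let $\Omega$ be a square in $I$-coordinates, centered at the origin, and so large that $Q^*\subset2\Omega$ for every $H$-square $Q$ that meets~$\Omega$.
We choose $y\in\T^d$ and $z\in\Omega$ uniformly, and write $\PP$ for probability.
The point of $\T^d$ represented by $z$ is then uniformly distributed.

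An $H$-square $Q$ of side $r$ is \textit{clean} if there are a compact set $Z$ with $\capa Z<\eps r^\kappa$ and a sheet over $Q^*\setminus Z$ that equals $F$ on at least half of~$Q^*$.
It is \textit{sound} if the points of $Q^*$ that are not regular have area at most $L^{-100}r^2$.
By the Hardy--Littlewood maximal inequality,
\begin{equation}\label{eq5.1}
\PP(z\mbox{ lies in an $H$-square that is not sound})\ll L^{100}\eta\le\omega.
\end{equation}
The maximal clean $H$-squares are disjoint.
Let $R_H^*(z)$ be the side of the one that contains~$z$, or zero if there is none.

\begin{lem}\label{lem51}
Let $P$ be an open square of side $\delta\le5r_H$ with sides parallel to the $H$-axes, and let $\phi$ be a sheet over $P\setminus Z$.
Suppose that both coordinate projections of $Z\cap P$ have length at most $\delta/10$, that at least $9/10$ of $P$ is regular, and that $\phi=F$ on at least $1/4$ of~$P$.
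Then $\phi=F$ on the union of the vertical chords of $P$ that miss~$Z$, outside a set of area at most $4\eta\delta^2$.
\end{lem}

\begin{proof}
There is a regular point of $P$ at which $\phi=F$ and whose horizontal chord misses~$Z$.
On every vertical chord that misses~$Z$, the sheet $\phi$ is given by the left hand side of \eqref{eq3.1}, based at this point.
\end{proof}

For each clean and sound square $Q$ of side~$r$, we fix a set $Z_Q$ and a sheet $\phi_Q$ as in the definition.
We also fix a measure $\nu_Q$ given by Lemma~\ref{lem23}(iii) with $b=\eps r^\kappa$, and write $U_Q$ for its potential.
A point of $Q^*$ is \textit{faulty} for $Q$ if $U_Q\ge1/800$ or $\phi_Q\ne F$ there.
This includes the points of~$Z_Q\cap Q^*$.
By Lemma~\ref{lem23}(i) and~(ii), and Lemma~\ref{lem51} applied to~$Q^*$,
\begin{equation}\label{eq5.2}
\mbox{the faulty points for $Q$ have area }O(\omega r^2).
\end{equation}

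\begin{lem}\label{lem52}
\textup{(i)} If $z$ is regular, then $R_H^*(z)\ge\min\{R_H(z)/20,r_H\}$.

\textup{(ii)} For $M\ge1$, we have $\PP(R_H^*>MR_H)\ll M^{-1}+\omega$.
\end{lem}

\begin{proof}
(i) Let $Q$ be an $H$-square containing~$z$, with side $r<R_H(z)/10$.
Then $Q^*\subset B(z,10r)$ and $C_H(z,10r)<\eps r^\kappa$.
The corresponding sheet is defined on the horizontal chord through~$z$ and, by Lemma~\ref{lem23}(i), on all vertical chords of $Q^*$ apart from a proportion at most~$\omega$.
By regularity, it equals $F$ on more than half of~$Q^*$.
So $Q$ is clean.

(ii) In view of \eqref{eq5.1}, consider a maximal clean square $Q$ that is sound, and let its side be~$r$.
Outside a proportion $O(M^{-1}+\omega)$ of~$Q$, a point $z$ is not faulty, its horizontal line misses~$Z_Q$, and
\[
\nu_Q(B(z,t))\le M\eps r^\kappa(t/r)^2
\quad\mbox{for all }t>0.
\]
Here we use \eqref{eq5.2}, Lemma~\ref{lem23}(i) and the maximal inequality.
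Let $t\le r$.
On the closed disc of radius $t$ about~$z$, the part of $\nu_Q$ outside $B(z,2t)$ has potential at most $2^\kappa U_Q(z)<1/2$.
So Lemma~\ref{lem23}(ii) gives
\[
C_H(z,t)\le2\nu_Q(B(z,2t))\le8M\eps t^{1+\kappa}/r.
\]
Hence $R_H(z)\ge r/(16M)$, and the assertion follows.
\end{proof}

For an event that depends on a child~$J$, we write $\PP'=L^{-2}\sum_J\PP$.

\begin{lem}\label{lem53}
For every integer $l$ with $-\gamma\le l\le3K$, we have
\[
\PP'(R_J^*=2^lR_I^*>0)\ll2^{-\gamma/2}(2^{-l/2}+2^{-l})+K^{-3}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem33}]
We work on the event $R_J\le w_0L^{n-2}$, where in particular $R_J\le r_J$.
Outside an event of measure $O(\omega)$, the point $z$ is regular for both $I$ and~$J$, and $R_J^*\le LR_J$.
Lemmas \ref{lem52}(i) and~\ref{lem32}(i) then give
\[
R_J^*\ge R_J/20>0
\quad\mbox{and}\quad
R_I^*\ge L^{-3}R_J^*.
\]
Let $u\ge0$, and suppose that $Y_J>u$, so that $R_J>2^{u-1}R_I$.
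Then either $R_I^*>2^{\gamma/4+u/2}R_I$, or $R_J^*=2^lR_I^*$ with
\[
\frac u2-\frac\gamma4-6\le l\le3K.
\]
By Lemmas \ref{lem52}(ii) and~\ref{lem53},
\[
\PP'(Y_J>u,\ R_J\le w_0L^{n-2})\ll2^{-\gamma/4-u/4}+K^{-2}.
\]
The integral of the right hand side over $0\le u\le2K$ is $O(2^{-\gamma/4}+K^{-1})$.
We now choose $\gamma$ large, and then $K$ large in terms of~$\gamma$.
\end{proof}

\section{Proof of Lemma~\ref{lem53}}\label{sec6}

Fix $y$ and~$l$, and consider the contribution of one value $\varrho$ of~$R_J^*$.
We use $I$-coordinates, dilated so that $\varrho=1$.

Let $\SSS_J$ be the family of sound maximal clean $J$-squares of side $1$ that meet~$\Omega$.
Let $S_J$ be their union, and put $p=L^{-2}\sum_J|S_J|$.
Let $r=2^{1-l}$, and let $\WWW$ be the family of $I$-squares of side $r$ that contain a maximal clean $I$-square of side $r/2$ meeting~$\Omega$.
This side is permitted, since $r_I=Lr_J$, and no member of $\WWW$ is clean.
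Let $W$ be the union of~$\WWW$.
With $\beta=K^{-3}$, we shall prove that
\begin{equation}\label{eq6.1}
L^{-2}\sum_J|S_J\cap W|
\ll2^{-\gamma/2}(r^{1/2}+r)(p|W|)^{1/2}+\beta|W|+\beta^{-2}\omega p.
\end{equation}
In the original units, the sums of $p$ and of $|W|$ over all $\varrho$ are $O(|\Omega|)$, because maximal squares are disjoint.
So the lemma follows from \eqref{eq6.1}, the Cauchy--Schwarz inequality and~\eqref{eq5.1}.

We begin by gluing the sheets of the children.
A \textit{vote} at a point $z$ is a pair $(J,B)$, with $B\in\SSS_J$, such that $z$ lies in the open double $2B$ and $U_B(z)<1/100$.
Its \textit{slope} is~$\vt_J$, and its \textit{value} is~$\phi_B(z)$.
A vote at $z$ remains a vote at all nearby points.
Two votes may have different values, but the next lemma limits this.

\begin{lem}\label{lem61}
Let $m=100\cdot2^{40\gamma}$, and let $K$ be large in terms of~$\gamma$.
Among any $m$ votes at a point, with slopes differing pairwise by at least~$K^{-4}$, more than $m/2$ have the same value.
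\end{lem}

We prove this in Section~\ref{sec7}.
Give each child the weight~$L^{-2}$.
At every point that has a vote, there is then a value $a$ such that
\begin{equation}\label{eq6.2}
\mbox{the children with a vote of value other than $a$ have weight at most }3mK^{-4}.
\end{equation}
Otherwise we could choose $m$ votes in turn, each different in value from the preceding one and with slope at least $K^{-4}$ away from all earlier slopes.
No value would occur more than $m/2$ times.

Next we count votes in a smooth way.
Let $\chi\ge0$ be a smooth radial function with integral~$1$, supported in $B(0,1/4)$.
Under $\vt=L^{2n}(\theta-\theta_I)$, each child $J$ corresponds to an interval of length $L^{-2}$ in $[-1,1]$.
For $\vt$ in this interval, $g_\vt$ differs from $g_{\vt_J}$ by a shear of norm at most~$2$.
So the potential
\[
U_{B,\vt}(z)=\int|g_\vt(z-w)|^{-\kappa}\,d\nu_B(w)
\]
lies between $U_B(z)/2$ and~$2U_B(z)$.
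Put
\[
h_\vt(z)=\sum_{B\in\SSS_J}(1-200U_{B,\vt}(z))\int_B\chi(g_\vt(z-x))\,dx,
\qquad
h=\int h_\vt\,d\vt,
\]
where $h_\vt=0$ if $\vt$ corresponds to no child.
The function $h$ is continuous.
Since $h_\vt\le1$, and $h_\vt(z)>0$ only if $J$ has a vote at~$z$, the children with a vote at $z$ have weight at least~$h(z)$.

Let $f(z)$ be the weight of the children $J$ such that $z$ is faulty for some $B\in\SSS_J$.
By~\eqref{eq5.2}, we have $\int f\ll\omega p$.
The factor $1-200U_{B,\vt}$ is bounded, and is at least $1/2$ at the points of $B^*$ that are not faulty.
Hence
\begin{equation}\label{eq6.3}
L^{-2}\sum_J1_{S_J}\le C_1h+C_2f
\end{equation}
for positive absolute constants $C_1$ and~$C_2$.

On the open set $\{h>\beta/2\}$, the value $a$ in \eqref{eq6.2} is unique, and receives votes from children of weight at least $\beta/4>3mK^{-4}$.
These votes persist and continue to agree nearby.
So $a=\phi(z)$ defines a sheet $\phi$ over this set, and $f\ge\beta/4$ wherever $\phi\ne F$.

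For $Q\in\WWW$, let $h_Q$ be the mean of $h$ over~$Q$, and let $f_Q$ be the mean of $f$ over~$Q^*$.
The squares with $f_Q>\beta^2$ have total area $O(\beta^{-2}\omega p)$.
By \eqref{eq6.3}, those with $f_Q\le\beta^2$ and $h_Q<\beta$ contribute $O(\beta|W|)$ to~\eqref{eq6.1}.
Each remaining square contributes $O(h_Qr^2)$.
By the Cauchy--Schwarz inequality, it now suffices to show that
\begin{equation}\label{eq6.4}
\sum_Qh_Q^2r^2\ll2^{-\gamma}(r+r^2)p,
\end{equation}
where from here on $Q$ runs over the members of $\WWW$ with $h_Q\ge\beta$ and $f_Q\le\beta^2$.

For such a square, the compact set
\[
\{z\in\overline{Q^*}:h(z)\le h_Q/2\}
\]
has capacity at least~$\eps r^\kappa$.
Indeed, $\phi$ is defined on the rest of~$Q^*$, and differs from $F$ on a proportion at most $4\beta$ of~$Q^*$.
If the capacity were smaller, then $Q$ would be clean, in view of Lemma~\ref{lem23}(i).
So this set carries a probability measure $\mu_Q$ of energy $O(r^{-\kappa})$.
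Let $\sigma_Q$ be normalized area on $Q$ minus~$\mu_Q$, and put $\sigma=\sum_Qh_Q\sigma_Q$.
Then
\begin{equation}\label{eq6.5}
\int h\,d\sigma\ge\frac12\sum_Qh_Q^2.
\end{equation}

We now bound this integral from above.
Write $\chi_{\vt,x}(z)=\chi(g_\vt(z-x))$, and let $\mathcal{E}_\vt$ denote energy for the kernel $|g_\vt z|^{-\kappa}$.
By Lemma~\ref{lem23}(iii), the constant $1$ on the support of $\chi_{\vt,x}$ is the potential of a measure of energy at most~$1$.
Also $\mathcal{E}_\vt(\nu_B)\le1$.
Positive definiteness therefore gives
\[
\left|\int(1-200U_{B,\vt})\chi_{\vt,x}\,d\sigma\right|
\ll\mathcal{E}_\vt(\chi_{\vt,x}\sigma)^{1/2}.
\]
We integrate over $x\in S_J$ and over~$\vt$, apply the Cauchy--Schwarz inequality, and then extend the integration to all $x\in\R^2$.
Let $\chi_0\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
The result is
\begin{equation}\label{eq6.6}
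\left(\int h\,d\sigma\right)^2\ll p\iint k(z-w)\,d\sigma(z)\,d\sigma(w),
\end{equation}
where
\[
k(z)=\int\chi_0(\vt)k_0(g_\vt z)\,d\vt
\quad\mbox{and}\quad
k_0(z)=(\chi*\chi)(z)|z|^{-\kappa}.
\]
The kernel $k$ is non-negative and positive semidefinite, and vanishes for $|z|\ge2L$.
Write $z=(\xi,\tau)$.
Since $|g_\vt z|\ge L|\xi-\vt\tau|$, we have
\begin{equation}\label{eq6.7}
k(z)\ll L^{-\kappa}|z|^{-\kappa}=2^{-\gamma}|z|^{-\kappa}.
\end{equation}
This is the source of our gain.
We also have
\begin{equation}\label{eq6.8}
|\nabla k(z)|\ll_\gamma\frac{K}{|z|(1+L|z|)}
\quad\mbox{for }|z|\ge L^{-3}.
\end{equation}
To see this, note that $|g_\vt z|^{-\kappa}\ll_\gamma1$ in this range.
If $|z|\le10/L$, then differentiation under the integral gives
\[
|\nabla k(z)|\ll_\gamma\int_{-2}^2\frac{d\vt}{|\xi-\vt\tau|+L^{-2}|\tau|}\ll\frac K{|z|}.
\]
If $|z|\ge10/L$, then $|\tau|\ge|z|/4$ on the support of~$k$, and
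\[
k(z)=\frac1{L|\tau|}\int\chi_0\left(\frac{\xi-u/L}{\tau}\right)k_0\left(u,\frac\tau L\right)du.
\]
Differentiating $1/|\tau|$ or $\chi_0$ costs a factor $O(1/|z|)$.
Differentiating $k_0$ and integrating in $u$ gives $O_\gamma(K/L)$, which is $O_\gamma(K/|z|)$.
This proves~\eqref{eq6.8}.

We expand the double integral in \eqref{eq6.6} as a sum over pairs $Q,Q'$.
Each $Q$ has $O(1)$ partners within distance~$20r$, and by \eqref{eq6.7} such a pair contributes $O(2^{-\gamma}r^{-\kappa}h_Qh_{Q'})$.
For a pair at distance $D\ge20r$, we use \eqref{eq6.8} and the fact that $\sigma_Q$ has total mass zero.
The contribution is
\[
\ll_\gamma\frac{rK}{D(1+LD)}h_Qh_{Q'},
\]
and it vanishes for $D>3L$.
For fixed~$Q$, the sum of these coefficients over $Q'$ is $O_\gamma(K^2/(rL))$.
Using $2h_Qh_{Q'}\le h_Q^2+h_{Q'}^2$, and taking $K$ large in terms of~$\gamma$, we obtain
\[
\iint k(z-w)\,d\sigma(z)\,d\sigma(w)\ll2^{-\gamma}(r^{-\kappa}+r^{-1})\sum_Qh_Q^2.
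\]
Together with \eqref{eq6.5} and \eqref{eq6.6}, this gives \eqref{eq6.4}, since $r^{2-\kappa}\le r+r^2$.
\qed

\section{Proof of Lemma~\ref{lem61}}\label{sec7}

We shall see that the sheet of each vote is cut only along a bounded number of nearly straight slits, apart from a set small enough to be bypassed.
The lemma then reduces to a statement about an arrangement of lines.

Let the votes be cast at the origin, and index them by $i=1,\ldots,m$.
Write $\vt_i$, $\phi_i$, $Z_i$ and $\nu_i$ for the associated objects.
The \textit{$i$-coordinates} of $z$ are $g_iz=g_{\vt_i}z$.
A line has \textit{slope} $\vt$ if it is parallel to $(\vt,1)$.
Put $A=2^{20\gamma}$, so that $m=100A^2$.

\subsection*{Step 1: the shape of the sets $Z_i$}

In $i$-coordinates, the measure $d\mu=|w|^{-\kappa}d\nu_i(w)$ has mass less than $1/100$.
Since $|w|^\kappa\le|z|^\kappa+|z-w|^\kappa$, we have $|z|^\kappa U^\mu(z)\ge99/100$ on~$Z_i$.
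By Lemma~\ref{lem23}(iv), the set $Z_i$ is covered by finitely many discs, in $i$-coordinates, of the form
\begin{equation}\label{eq7.1}
B(\zeta,t|\zeta|),
\quad\mbox{where}\quad
\sum t^{2\kappa}\le\frac12
\quad\mbox{and}\quad
\sum t\le\omega.
\end{equation}

The projections of $Z_i\cap(-\delta,\delta)^2$ therefore have length $O(\omega\delta)$.
We start from~\eqref{eq5.2}, use soundness, and apply Lemma~\ref{lem51} in turn to the squares $(-\delta,\delta)^2$ with $\delta=1,1/2,1/4,\ldots,L^{-10}$.
This gives the following property.

\smallskip
(P) If $L^{-10}\le\delta\le1$, then in $i$-coordinates $\phi_i=F$ on $(-\delta,\delta)^2$, outside vertical strips of total width $O(\omega\delta)$ and a set of area~$O(\eta)$.
\smallskip

Call a disc in \eqref{eq7.1} \textit{large} if $t>L^{-10}$.
There are fewer than $A$ large discs for each~$i$.
The line of slope $\vt_i$ through the center of such a disc is called an \textit{$i$-line}.
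Returning to the coordinates of~$I$, we see from \eqref{eq3.2} that every point $z$ of a large disc satisfies
\begin{equation}\label{eq7.2}
\dist(z,\ell)\le2t|g_iz|/L\le4\omega|z|,
\end{equation}
where $\ell$ is the corresponding $i$-line.

For the other discs, $\sum t\le L^{-10(1-2\kappa)}\le L^{-9}$, and changing coordinates increases the ratio of radius to distance from the origin by a factor at most~$4L^2$.
Give $\R^2\setminus\{0\}$ the flat metric $|dz|/|z|$, and merge overlapping discs.
We find that all these small discs, for all~$i$, lie in a union $D$ of finitely many disjoint closed discs of this metric, with radii summing to at most~$L^{-6}$.

We write $i\sim j$ at a point if $\phi_i$ and $\phi_j$ are defined and equal there.

\subsection*{Step 2: passage to exact lines}

Suppose that, for fixed~$\gamma$, the lemma fails for infinitely many~$K$.
Choose a counterexample for each, and a non-principal ultrafilter on this set of~$K$.
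All objects are now sequences indexed by~$K$, and an assertion means that it holds for a set of $K$ in the ultrafilter.

A quantity is \textit{moderate} if its absolute value is at most $K^a$ for some fixed~$a$, and \textit{negligible} if it is at most $K^{-a}$ for every fixed~$a$.
A quantity that is not negligible has a moderate reciprocal.
So the moderate quantities modulo the negligible ones form an ordered field~$\F$.
Both $\omega$ and $1/L$ are negligible, and the slopes $\vt_i$ are distinct in~$\F$.

Let $\rho>0$, with $\rho L^{3/2}$ moderate.
The \textit{picture at scale $\rho$} is the plane $\F^2$ formed by the classes of $z/\rho$, where $|z|/\rho$ is moderate.
We draw in it those $i$-lines that pass through such points.
Consider a non-zero point of the picture that lies on no $i$-line or $j$-line.
It has representatives outside~$D$, and by \eqref{eq7.2} the sheets $\phi_i$ and $\phi_j$ are defined at all of them.
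Suppose that a segment in the picture misses the origin and these lines.
Then any such representatives of its endpoints are joined by a path avoiding $Z_i\cup Z_j$, namely a straight segment with detours around the discs of~$D$.

It follows that the relation $i\sim j$ is well defined in the picture, and is \textit{constant on each cell cut out by the $i$-lines and $j$-lines}.
It is also transitive wherever it is defined.
For a set $\III$ of indices, we call the picture \textit{$\III$-trivial} if $i\sim j$ on every such cell, for all $i,j\in\III$.

If $\rho L^5$ is not negligible, then the picture is trivial for the set of all indices.
Indeed, (P) shows that $\phi_i=F$ on any disc $B(0,K^a\rho)$, outside a set whose area is a negligible multiple of~$\rho^2$.

The \textit{critical scales} are the non-zero distances $\rho$ from the origin to our lines, subject to $\rho L^{3/2}$ being moderate.
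We identify two of them if their ratio and its reciprocal are moderate, as they then give the same picture up to a dilation.
They form a finite totally ordered set.

A non-zero point of a picture at a critical scale is \textit{popular} if it lies on lines of at least $m/2$ different indices.
Two popular points have lines of at most one index in common.
This is clear if they belong to the same picture.
If not, then a common line passes through the origin of the picture at the larger scale, and the same reasoning applies.
So $4A$ popular points would require at least $2Am-8A^2>Am$ lines, and there are fewer than $4A$ popular points.

Discard an index $i$ if $\vt_i$ is the slope of a line joining a popular point to the origin, or to another popular point of the same picture.
At most $16A^2$ indices are discarded.
The set $\III$ of remaining indices therefore satisfies
\[
|\III|\ge84A^2>m/2+1.
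\]
We shall show that the values $\phi_i(0)$, $i\in\III$, are all equal, and this will be the required contradiction.

\subsection*{Step 3: following a half-line}

Let $\rho$ be either zero, or a critical scale with $\rho L^5$ negligible.
Suppose that the pictures at all larger critical scales are $\III$-trivial.
Let $i,j\in\III$ be distinct.
We claim the following.

(a) If $\rho=0$, then $\phi_i(0)=\phi_j(0)$.

(b) If $\rho>0$, then in the picture at scale $\rho$ we have $i\sim j$ on every closed half-line of slope $\vt_i$ that misses the origin, the $i$-lines and the $j$-lines.

In case (a), put $z_0=0$.
In case (b), choose $z_0$ uniformly from a square of side $K^{-a}\rho$ about a representative of the initial point.
Here $a$ is fixed, and so large that $|z_0|\le K^a\rho$ and the displaced half-line stays in the same cell and misses the origin.
Choose $u\in[0,1]$ and $T\in[L^{-3/2},2L^{-3/2}]$ uniformly, and consider the segment
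\[
\Gamma=\{z_0\pm t(\vt_i+uL^{-2},1):0\le t\le T\},
\]
with the sign chosen in case (b) to match the half-line.
Let $z_1$ be its far endpoint.
With probability tending to~$1$, three conditions hold.

First, $\Gamma$ misses $Z_i\cup D$.
In $i$-coordinates its slope is~$u$.
A disc \eqref{eq7.1} with $|\zeta|>10LK^a\rho$ is met with probability~$O(t)$, by the choice of~$u$.
In case (a) this covers all the discs.
Any other disc is met with probability $O(K^{2a}t)$, by the choice of~$z_0$.
The same argument in $I$-coordinates, where the slope ranges over an interval of length~$L^{-2}$, shows that $D$ is met with probability $O((K^{2a}+L^2)L^{-6})$.

Second, $\phi_i(z_1)=F(z_1)=\phi_j(z_1)$.
This follows from (P).
The point $z_1$ has density $O(L^5)$ in the plane.
In $i$-coordinates it has size $O(L^{-5/2})$, and its first coordinate has density $O(L^{5/2})$, by the choice of~$u$.
In $j$-coordinates it has size $O(L^{-1/2})$, and its first coordinate has density $O(K^4L^{1/2})$, by the choice of~$T$.

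Third, $z_1$ is at distance at least $K^{-10}L^{-3/2}$ from every $j$-line, again by the choice of~$T$.

Fix such a segment.
The sheet $\phi_i$ is defined along all of it, and $i\sim j$ at~$z_1$.
This relation can change only where $\Gamma$ meets a large disc of index~$j$.
Let $z$ be such a point.
In case~(b), $|z|/\rho$ is not moderate, by \eqref{eq7.2} and the choice of the half-line.
So in both cases, in the picture at scale~$|z|$, the segment lies on a ray of slope $\vt_i$ from the origin, and $z$ is a non-zero point at which this ray crosses a $j$-line.
The scale $|z|$ is therefore critical and larger than~$\rho$, and its picture is $\III$-trivial.

Since $i\in\III$, the point $z$ is not popular.
So there is an index $k\in\III\setminus\{i,j\}$ such that no $k$-line passes through~$z$ in this picture.
Choose points $z^-,z^+\in\Gamma$ on either side of~$z$, distinct from it in the picture, but so close that the segment between them meets no $k$-line and no $j$-line other than those through~$z$.
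Both $\phi_i$ and $\phi_k$ are defined on this short segment, and $j\sim k$ at both of its ends.
Hence $i\sim j$ holds at $z^-$ if and only if it holds at~$z^+$.

Fewer than $A$ such segments, which we may take to be disjoint, cover all the points of $\Gamma$ in large discs of index~$j$.
Thus $i\sim j$ at~$z_0$, which proves (a) and~(b).

\subsection*{Step 4: the leftmost disagreement}

We show by downward induction that the picture at every critical scale $\rho$ is $\III$-trivial.
By Step~2, we may assume that $\rho L^5$ is negligible.
Let $i,j\in\III$ be distinct.
Every unbounded cell cut out by the $i$-lines and $j$-lines contains a half-line of slope $\vt_i$ or~$\vt_j$.
So $i\sim j$ on all such cells, by~(b).

Suppose that the relation fails on a bounded cell.
Keep $i$ fixed, and choose $j\in\III$ and such a cell so that the $i$-line $\ell$ bounding it on the left is as far to the left as possible.
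To the left of~$\ell$, we then have $i\sim k$ for every $k\in\III$.
Along the right side of~$\ell$, the relation $i\sim j$ holds near both ends and fails somewhere in between.
So it changes at two distinct points $q_1,q_2\in\ell$, each lying on a $j$-line.

Suppose that, for some $k\in\III$, no $k$-line passes through~$q_1$.
Near~$q_1$, the line $\ell$ and the $j$-line determine four quadrants.
In the two left quadrants we have $i\sim j$ and $i\sim k$, and so $j\sim k$.
The relation $j\sim k$ cannot change across~$\ell$, so it holds in all four quadrants.
The relation $i\sim k$ cannot change across the $j$-line.
It follows that $i\sim j$ holds in both right quadrants or in neither, contrary to the choice of~$q_1$.

Thus~$q_1$, and likewise~$q_2$, lies on a line of every index in~$\III$.
Each of them is therefore popular or is the origin.
The line joining them has slope~$\vt_i$, which is impossible since $i\in\III$.
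This completes the induction.

We can now apply (a), which shows that all the values $\phi_i(0)$ with $i\in\III$ coincide.
\qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec8}

Theorem~\ref{thm1} is the special case of Theorem~\ref{thm2} in which $\Sigma$ is the image of the $(d-2)$-dimensional faces of the unit cube.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The directions that are not admissible form a set of dimension at most $d-2$.
Ergodicity is unaffected by reversing or rescaling the velocity.
So by Lemma~\ref{lem22}(i), it suffices to consider the set $X$ of $\alpha\in\R^{d-1}$ such that $(\alpha,1)$ is admissible and its flow on $\MMM$ is not ergodic.
This is a Borel set, by the mean ergodic theorem.

If $d=2$, then Theorem~\ref{thm3} applies directly.
Let $d\ge3$, and suppose that $\dim X>d-1-c$.
By the Marstrand--Mattila theorem, a set of lines $\alpha_0+\R e'$ of positive measure meet $X$ in dimension greater than $1-c$.
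For almost every line, the vectors $e=(e',0)$ and $v_0=(\alpha_0,1)$ span a plane transversal to every face.
This contradicts Theorem~\ref{thm3}.
\end{proof}

\begin{proof}[Proof of the Corollary]
There are countably many polycube translation $d$-manifolds, so the union of their exceptional sets has dimension at most $d-1-c$.
The badly approximable vectors in $\R^{d-1}$ form a set of dimension $d-1$, by a theorem of Schmidt~\cite{Sc}.
\end{proof}

Finally, consider billiards in a connected room made of finitely many unit cubes of the integer lattice, with some of their $(d-1)$-dimensional faces possibly serving as interior walls.
Gluing $2^d$ reflected copies of the room along corresponding walls gives a polycube translation $d$-manifold.
Billiard orbits lift to geodesics, and normalized volume projects to normalized volume.
So outside a set of initial directions of dimension at most $d-1-c$, every half-infinite billiard orbit is uniformly distributed in the room.

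\end{document}
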